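\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\SY}{\mathcal{SY}}
\newcommand{\Om}{\Omega_{\rm nc}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\DMod}{\mathbf{D}(\Lambda\mbox{-}{\rm Mod})}
\newcommand{\KMod}{\mathbf{K}(\Lambda\mbox{-}{\rm Mod})}
\newcommand{\KInj}{\mathbf{K}(\Lambda\mbox{-}{\rm Inj})}
\newcommand{\Kac}{\mathbf{K}_{\rm ac}(\Lambda\mbox{-}{\rm Inj})}

\begin{document}

\title[A short proof of the comparison theorem]{A short proof of the comparison theorem for the stabilization functor}
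\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a left noetherian ring with a semisimple artinian subring, Chen and Wang expressed Krause's stabilization functor through the singular Yoneda dg category, on cohomologically bounded below complexes in general and on all complexes in the Gorenstein case. We give a short proof of their theorem, based on the computation of one mapping cone. We also determine the rings for which their description holds on the whole derived category.
\end{abstract}

\maketitle

\section{Introduction}

Fix a left noetherian ring $\Lambda$. We write $\DMod$ for its unbounded derived category, $\KInj$ for the homotopy category of complexes of injective modules, and $\Kac$ for the subcategory of acyclic ones. Taking dg-injective resolutions defines a functor $\bi\colon \DMod\rightarrow \KInj$. Krause \cite{Kra} proved that the inclusion of $\Kac$ into $\KInj$ has a left adjoint $\bar{\bf a}$, and introduced the \emph{stabilization functor}
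$$\mathbb{S}=\bar{\bf a}\,\bi\colon \DMod\longrightarrow \Kac.$$
Up to direct summands, this functor identifies the singularity category \cite{Buc, Orl} of $\Lambda$ with the category of compact objects in $\Kac$.

The adjoint $\bar{\bf a}$ comes from an abstract existence argument, so one would like a formula for $\mathbb{S}$. Chen and Wang \cite{CW2} found one when $\Lambda$ has a semisimple artinian subring $E$. It uses the \emph{$E$-relative singular Yoneda dg category} $\SY$ of \cite{CW1}, whose Hom complexes are recalled in Section~\ref{sec:Y}. Our purpose is to give a short proof of their result, which reads as follows.

\vskip 5pt
\noindent {\bf Theorem} (Chen--Wang){\bf .}\; \emph{For a left noetherian ring $\Lambda$ with a semisimple artinian subring $E$, we have the following.
\begin{enumerate}
\item The assignment $X\mapsto \SY(\Lambda, X)$ defines a triangle functor from $\DMod$ to $\Kac$.
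\item There are morphisms $c_X\colon \mathbb{S}(X)\rightarrow \SY(\Lambda, X)$, natural in $X\in\DMod$, such that $c_X$ is invertible whenever $H^n(X)=0$ for $n\ll 0$. If the left module $\Lambda$ has finite injective dimension, in particular if $\Lambda$ is Gorenstein, then $c_X$ is invertible for all $X$.
\end{enumerate}}
\vskip 5pt

The only earlier proof that we know of is the one in \cite{CW2}. There, $\mathbb{S}(X)$ is written as a mapping cone by computing the left adjoint of $\KInj\rightarrow\DMod$. The complex $\SY(\Lambda, X)$ is written as another mapping cone by comparing noncommutative differential forms with truncated bar resolutions, through strictly compatible homotopy inverses. The octahedral axiom relates the two cones to a colimit of further cones, whose contractibility is then studied; in the Gorenstein case this uses the compact generation of $\KInj$.

We bypass all these constructions, and check directly that $\SY(\Lambda, X)$ has the universal property of $\bar{\bf a}\,\bi(X)$. This complex is the colimit of a sequence
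$$\bi(X)\longrightarrow \bi(\Om X)\longrightarrow \bi(\Om^2 X)\longrightarrow\cdots,$$
so it is enough that the cone of each arrow has no nonzero morphisms to $\Kac$. The argument has two steps. First, the cone of the $p$-th arrow is isomorphic to $\Sigma\bi(\Lambda\otimes_E\Om^pX)$, and hence is homotopy equivalent to a product of shifted injective resolutions of projective modules. Second, under either hypothesis in (2), this product is finite in each degree. It is therefore a direct sum, and the required vanishing can be checked one summand at a time. Apart from the definitions of $\mathbb{S}$ and $\SY$, the proof uses only textbook homological algebra.

A little more work shows that $\mathbb{S}$ and $\SY(\Lambda,-)$ are isomorphic on all of $\DMod$ if and only if each finitely generated module $M$ satisfies $\Ext^n_\Lambda(M,\Lambda)=0$ for $n\gg0$; see Theorem~\ref{thm:criterion}. The ``if'' part is \cite[Proposition~8.2(2)]{CW2}. The ``only if'' part confirms the suspicion in \cite[Remark~8.3]{CW2} that the two functors differ in general.

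Let us indicate where the ingredients come from. Lemma~\ref{lem:res} is contained in \cite[Sections~2 and~3]{CW2}. Proposition~\ref{prop:cone} rests on the description of differential forms as the kernel of the multiplication map \cite{CQ}; the resulting relation between $X$, $\Om X$ and $\Lambda\otimes_E X$ already underlies the comparison of $\SY$ with the singularity category in \cite[Sections~8 and~9]{CW1}. Sums and products of injective resolutions are compared in \cite[Section~4]{CW2}, following \cite{Ric}, and the reduction to complexes with zero differential appears there too. The telescope argument goes back to \cite{Mil, BN}, and building an adjoint by successively attaching cones is the usual construction of Bousfield localization, as in \cite{Nee}. Our contribution is the observation that the sequence defining $\SY(\Lambda,X)$ can itself be used as such a construction.

Section~\ref{sec:Y} contains the definitions. We prove part (1) of the theorem in Section~\ref{sec:cone} and part (2) in Section~\ref{sec:comp}. Section~\ref{sec:crit}, which is not needed for either part, treats the criterion above.

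Throughout, $\Lambda$ and $E$ are as in the theorem, modules are left modules, and $\otimes$ means $\otimes_E$. For cochain complexes $X$ and $Y$, we write $\Hom_\Lambda(X,Y)$ for the Hom complex and $\Hom_\K(X,Y)$ for its zeroth cohomology, the group of morphisms in the homotopy category $\KMod$. The suspension $\Sigma X$ has differential $-d_X$. For a cochain map $t\colon X\rightarrow Y$, we have $\Cone(t)^n=Y^n\oplus X^{n+1}$ and $d(y,x)=(dy+tx,-dx)$. Two standard facts will be used freely. As $E$ is semisimple, any complex $V$ of $E$-modules is homotopy equivalent to its cohomology $H(V)$, endowed with the zero differential. As $\Lambda$ is left noetherian, direct sums and direct limits of injective modules are injective.

\section{The Yoneda dg category and its singular version}\label{sec:Y}

In this section, we recall from \cite{CW1} the complexes $\Y(\Lambda,X)$ and $\SY(\Lambda,X)$, with the sign conventions of \cite{CW2}.

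\subsection{The Yoneda dg category}
Let $s\bar\Lambda$ be the $E$-$E$-bimodule $\bar\Lambda=\Lambda/E$ placed in degree $-1$, and write $s\bar a_{i,j}=s\bar a_i\otimes\cdots\otimes s\bar a_j$, the empty word if $i>j$. Let $\mathbb{B}=\bigoplus_{n\geq0}\Lambda\otimes(s\bar\Lambda)^{\otimes n}\otimes\Lambda$ be the normalized bar resolution, with augmentation $\varepsilon\colon\mathbb{B}\rightarrow\Lambda$. For complexes $X$ and $Y$ of $\Lambda$-modules, the Hom complex in the \emph{Yoneda dg category} is
\begin{align}\label{equ:Y}
\Y(X,Y)=\Hom_\Lambda(\mathbb{B}\otimes_\Lambda X,Y)=\prod_{n\geq0}\Hom_E((s\bar\Lambda)^{\otimes n}\otimes X,Y).
\end{align}
Its differential is $\delta=\delta_{\rm in}+\delta_{\rm ex}$. Here $\delta_{\rm in}$ is the usual differential of each factor, and $\delta_{\rm ex}$ maps the $n$-th factor to the next one by
\begin{equation}\label{equ:ex}
\begin{split}
(-1)^{|f|+1}\delta_{\rm ex}(f)(s\bar a_{1,n+1}\otimes x)={}&a_1f(s\bar a_{2,n+1}\otimes x)+(-1)^{n+1}f(s\bar a_{1,n}\otimes a_{n+1}x)\\
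&+\sum_{i=1}^n(-1)^if(s\bar a_{1,i-1}\otimes s\overline{a_ia_{i+1}}\otimes s\bar a_{i+2,n+1}\otimes x).
\end{split}
\end{equation}
Note that the $\Lambda$-action on $Y$ occurs only in the first term on the right.

Right multiplication on the first entry makes $\Y(\Lambda,X)$ a complex of $\Lambda$-modules: $(bf)(w\otimes a)=f(w\otimes ab)$. Thus any homogeneous map $g\colon X\rightarrow Y$ that is merely $E$-linear induces a $\Lambda$-linear map
$$g_*\colon\Y(\Lambda,X)\longrightarrow\Y(\Lambda,Y),\quad f\longmapsto g\circ f.$$

A complex $I$ of injective modules is \emph{dg-injective} if $\Hom_\Lambda(Z,I)$ is acyclic whenever $Z$ is. This class is closed under products and contains the bounded below complexes of injective modules. A quasi-isomorphism between dg-injective complexes is a homotopy equivalence.

\begin{lem}\label{lem:res}
The natural map $\Hom_\Lambda(\varepsilon,X)\colon X\rightarrow\Y(\Lambda,X)$ is a quasi-isomorphism, and $\Y(\Lambda,X)$ is dg-injective.
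\end{lem}

\begin{proof}
On the left side, $\varepsilon$ is a projective resolution of a projective module, and so a homotopy equivalence. This gives the first assertion.

By adjunction, $\Hom_\Lambda(Z,\Y(\Lambda,X))\simeq\Y(Z,X)$. Since $E$ is semisimple, (\ref{equ:Y}) shows that this is exact in $Z$. Hence the components of $\Y(\Lambda,X)$ are injective. If $Z$ is acyclic, it is contractible over $E$, so each factor of $\Y(Z,X)$ is acyclic for $\delta_{\rm in}$. Let $f\in\Y(Z,X)$ be a cocycle. Suppose that $g_0,\dots,g_{n-1}$ have been chosen, with $g_i$ in the $i$-th factor, so that the cocycle $f-\delta(g_0+\cdots+g_{n-1})$ has no entries of index less than $n$. Its $n$-th entry is then killed by $\delta_{\rm in}$, and we write it as $\delta_{\rm in}(g_n)$. This recursion yields $g=(g_n)_{n\geq0}$ with $\delta(g)=f$. Thus $\Y(Z,X)$ is acyclic.
\end{proof}

From now on, we may and do take $\bi=\Y(\Lambda,-)$ as the dg-injective resolution functor.

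\subsection{The singular Yoneda dg category}
The complex of \emph{noncommutative differential forms} with values in $X$ is $\Om X=s\bar\Lambda\otimes X$, with differential and $\Lambda$-action
\begin{align}\label{equ:Omega}
d(s\bar a\otimes x)=-s\bar a\otimes dx,\qquad b\cdot(s\bar a\otimes x)=s\overline{ba}\otimes x-s\bar b\otimes ax.
\end{align}
The identity map of $s\bar\Lambda\otimes X$ is a cocycle $\theta_X\in\Y(X,\Om X)$. Composition with $\theta_X$ in $\Y$ is the cochain map $t_X\colon\bi(X)\rightarrow\bi(\Om X)$ which sends the $n$-th factor to the next one by
\begin{align}\label{equ:t}
t_X(f)(s\bar a_{1,n+1}\otimes b)=(-1)^{|f|}s\bar a_1\otimes f(s\bar a_{2,n+1}\otimes b).
\end{align}
By definition, the Hom complex $\SY(\Lambda,X)$ is the colimit of the sequence
\begin{align}\label{equ:seq}
\bi(X)\xrightarrow{\;t_X\;}\bi(\Om X)\xrightarrow{\;t_{\Om X}\;}\bi(\Om^2X)\longrightarrow\cdots
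\end{align}
of complexes of $\Lambda$-modules. Denote by $q_X\colon\bi(X)\rightarrow\SY(\Lambda,X)$ the map from the initial term.

For a homogeneous $\Lambda$-linear map $g\colon X\rightarrow Y$, set $\Om(g)(s\bar a\otimes x)=(-1)^{|g|}s\bar a\otimes g(x)$. Then $t_Yg_*=\Om(g)_*t_X$, so (\ref{equ:seq}) is a sequence of dg functors in $X$. Hence $\SY(\Lambda,-)$ is a dg functor on complexes of $\Lambda$-modules, and $q$ is natural. Like any such dg functor, $\SY(\Lambda,-)$ induces a triangle endofunctor of $\KMod$.

\section{The cone of the structure map}\label{sec:cone}

In this section, we compute the cone of $t_X$ and deduce the first part of the theorem. Let $\Lambda$ act on $\Lambda\otimes X$ through the left factor, and let $\mu\colon\Lambda\otimes X\rightarrow X$ be the multiplication map.

\begin{prop}\label{prop:cone}
For any complex $X$, there is an exact triangle in $\KInj$
$$\bi(X)\xrightarrow{\;t_X\;}\bi(\Om X)\longrightarrow\Sigma\bi(\Lambda\otimes X)\xrightarrow{\;\Sigma\bi(\mu)\;}\Sigma\bi(X).$$
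Moreover, $t_X$ induces the zero map on cohomology.
\end{prop}

\begin{proof}
Define $E$-linear maps $j\colon\Om X\rightarrow\Lambda\otimes X$ and $\sigma\colon X\rightarrow\Lambda\otimes X$, of degrees $1$ and $0$, by
$$j(s\bar a\otimes x)=a\otimes x-1\otimes ax,\qquad \sigma(x)=1\otimes x.$$
The map $(j,\sigma)\colon\Om X\oplus X\rightarrow\Lambda\otimes X$ is bijective, with inverse $a\otimes x\mapsto(s\bar a\otimes x,ax)$. Therefore
$$\phi\colon\Cone(t_X)\longrightarrow\Sigma\bi(\Lambda\otimes X),\quad (g,f)\longmapsto j_*(g)+\sigma_*(f),$$
is an isomorphism of graded $\Lambda$-modules. We check that it respects the differentials.

By (\ref{equ:Omega}), the map $j$ is $\Lambda$-linear and $dj=-jd$. As it has degree $1$, we get $j_*\delta=-\delta j_*$. The map $\sigma$ commutes with $d$, so only the first term of (\ref{equ:ex}) contributes to $\sigma_*\delta-\delta\sigma_*$. Writing $y=f(s\bar a_{2,n+1}\otimes b)$, we find
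$$(\sigma_*\delta f-\delta\sigma_*f)(s\bar a_{1,n+1}\otimes b)=(-1)^{|f|}(a_1\otimes y-1\otimes a_1y)=(-1)^{|f|}j(s\bar a_1\otimes y).$$
By (\ref{equ:t}), this says that $\sigma_*\delta-\delta\sigma_*=j_*t_X$. Consequently,
$$\phi(d(g,f))=j_*\delta g+j_*t_Xf-\sigma_*\delta f=-\delta j_*g-\delta\sigma_*f=-\delta\phi(g,f),$$
and $\phi$ is an isomorphism of complexes. Since $\mu j=0$ and $\mu\sigma={\rm Id}_X$, we have $\mu_*\phi(g,f)=f$. So $\phi$ turns the standard triangle of $t_X$ into the stated one.

Finally, $\mu\sigma={\rm Id}_X$ shows that $\mu$ is surjective on cohomology. By Lemma~\ref{lem:res}, so is $\bi(\mu)$. The triangle then gives $H(t_X)=0$.
\end{proof}

\begin{cor}\label{cor:tel}
Let $J$ be a complex of injective modules such that $\Hom_\Lambda(\bi(\Lambda\otimes\Om^pX),J)$ is acyclic for all $p\geq0$. Then $q_X$ induces a bijection
$$\Hom_\K(\SY(\Lambda,X),J)\longrightarrow\Hom_\K(\bi(X),J).$$
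\end{cor}

\begin{proof}
Put $A_p=\bi(\Om^pX)$ and $G_p=H(\Hom_\Lambda(A_p,J))$. By Proposition~\ref{prop:cone} and the hypothesis, the maps $t^*\colon G_{p+1}\rightarrow G_p$ induced by (\ref{equ:seq}) are bijective. Hence the endomorphism $(g_p)\mapsto(g_p-t^*g_{p+1})$ of $\prod_{p\geq0}G_p$ is surjective, and its kernel projects isomorphically onto $G_0$. Since $J$ has injective components, the exact sequence
$$0\longrightarrow\bigoplus_{p\geq0}A_p\xrightarrow{\;1-t\;}\bigoplus_{p\geq0}A_p\longrightarrow\SY(\Lambda,X)\longrightarrow0$$
stays exact under $\Hom_\Lambda(-,J)$. The resulting long exact sequence identifies the cohomology of $\Hom_\Lambda(\SY(\Lambda,X),J)$ with the kernel above.
\end{proof}

\begin{thm}\label{thm:one}
The dg functor $\SY(\Lambda,-)$ induces a triangle functor $\DMod\rightarrow\Kac$.
\end{thm}

\begin{proof}
The terms of (\ref{equ:seq}) are complexes of injective modules, and its maps vanish on cohomology by Proposition~\ref{prop:cone}. So the colimit $J=\SY(\Lambda,X)$ lies in $\Kac$. It remains to see that $J$ is contractible when $X$ is acyclic. In that case $X$ is contractible over $E$, so each $\Lambda\otimes\Om^pX$ is acyclic. Thus $\bi(X)$ and all the $\bi(\Lambda\otimes\Om^pX)$ are contractible, and Corollary~\ref{cor:tel} gives $\Hom_\K(J,J)\simeq\Hom_\K(\bi(X),J)=0$.
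\end{proof}

\section{The comparison with the stabilization functor}\label{sec:comp}

In this section, we prove the second part of the theorem.

Let $u_X\colon\bi(X)\rightarrow\bar{\bf a}\,\bi(X)=\mathbb{S}(X)$ be the unit of the adjunction. For each $J\in\Kac$, it induces a bijection
\begin{align}\label{equ:adj}
\Hom_\K(\mathbb{S}(X),J)\longrightarrow\Hom_\K(\bi(X),J).
\end{align}
By Theorem~\ref{thm:one}, there is thus a unique morphism in $\Kac$
$$c_X\colon\mathbb{S}(X)\longrightarrow\SY(\Lambda,X)\quad\mbox{with}\quad c_Xu_X=q_X.$$
This is the morphism considered in \cite[Section~8]{CW2}. The map $q_X$ is natural with respect to cochain maps, hence also with respect to inverses of quasi-isomorphisms. So $q$ is natural on $\DMod$, and by adjunction so is $c$.

Let $P$ be a complex of projective modules with zero differential. Choose an injective resolution $P^n\rightarrow I_n$ of each component, and put
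\begin{align}\label{equ:inc}
I^{\oplus}(P)=\bigoplus_{n\in\mathbb{Z}}\Sigma^{-n}I_n\;\subseteq\;\prod_{n\in\mathbb{Z}}\Sigma^{-n}I_n=I^{\Pi}(P).
\end{align}

\begin{lem}\label{lem:sumprod}
With this notation, the following hold.
\begin{enumerate}
\item The complex $I^{\Pi}(P)$ is homotopy equivalent to $\bi(P)$.
\item The complex $\Hom_\Lambda(I^{\oplus}(P),J)$ is acyclic for each $J\in\Kac$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Products of modules are exact, so $P=\prod_n\Sigma^{-n}P^n\rightarrow I^\Pi(P)$ is a quasi-isomorphism. Its target is a product of dg-injective complexes.

(2) It suffices to treat a single $I_n$; compare \cite[Lemma~2.1]{Kra}. The cone of $P^n\rightarrow I_n$ is acyclic and bounded below. Any cochain map from such a complex to a complex of injective modules is null-homotopic, a homotopy being constructed by ascending induction on the degree. Hence $\Hom_\Lambda(I_n,J)$ is quasi-isomorphic to $\Hom_\Lambda(P^n,J)$. The latter is acyclic, as $P^n$ is projective and $J$ is acyclic.
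\end{proof}

For a complex $X$ and $p\geq0$, the complex $\Lambda\otimes\Om^pX$ is homotopy equivalent to
$$P_p(X)=\Lambda\otimes(s\bar\Lambda)^{\otimes p}\otimes H(X),$$
because $X$ is homotopy equivalent to $H(X)$ over $E$. As all $E$-modules are projective, $P_p(X)$ is a complex of projective $\Lambda$-modules with zero differential.

\begin{prop}\label{prop:suff}
Suppose that for each $p\geq0$, the inclusion {\rm(\ref{equ:inc})} for $P=P_p(X)$ is a homotopy equivalence, for some choice of resolutions. Then $c_X$ is invertible.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sumprod}(1), $\bi(\Lambda\otimes\Om^pX)$ is homotopy equivalent to $I^\oplus(P_p(X))$. By Lemma~\ref{lem:sumprod}(2), Corollary~\ref{cor:tel} then applies to every $J\in\Kac$. Together with (\ref{equ:adj}) and $c_Xu_X=q_X$, it shows that $\Hom_\K(c_X,J)$ is bijective for all such $J$. We conclude by the Yoneda lemma.
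\end{proof}

\begin{thm}\label{thm:two}
The morphism $c_X$ is invertible if $H^n(X)=0$ for $n\ll0$, or if the left module $\Lambda$ has finite injective dimension.
\end{thm}

\begin{proof}
Fix $p\geq0$ and put $P=P_p(X)$. In degree $m$, the inclusion (\ref{equ:inc}) reads
$$\bigoplus_{n\leq m}I_n^{m-n}\subseteq\prod_{n\leq m}I_n^{m-n}.$$
In the first case, $P^n=0$ for $n\ll0$, and we take $I_n=0$ for these $n$. In the second case, let $r$ be the injective dimension of $\Lambda$. Since direct sums of injective modules are injective, every projective module has injective dimension at most $r$, and we take each $I_n$ concentrated in degrees $0,\dots,r$. In both cases only finitely many factors above are nonzero. So (\ref{equ:inc}) is an equality, and Proposition~\ref{prop:suff} applies.
\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:two} together prove the theorem in the introduction.

\section{A criterion on the unbounded derived category}\label{sec:crit}

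In this last section, we determine when the two functors are isomorphic. We use one more fact, a consequence of Baer's criterion \cite[Lemma~2.2]{Kra}: \emph{a complex $J$ of injective modules is contractible if $\Hom_\Lambda(M,J)$ is acyclic for every finitely generated module $M$.}

\begin{lem}\label{lem:values}
Let $P$ be a complex of projective modules with zero differential.
\begin{enumerate}
\item The complex $\SY(\Lambda,P)$ is contractible.
\item The cone of {\rm(\ref{equ:inc})} is homotopy equivalent to $\mathbb{S}(P)$. For each finitely generated module $M$ and $m\in\mathbb{Z}$, we have
$$H^m\Hom_\Lambda(M,\mathbb{S}(P))\simeq\prod_{n\leq m}\Ext_\Lambda^{m-n}(M,P^n)\Big/\bigoplus_{n\leq m}\Ext_\Lambda^{m-n}(M,P^n).$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\mu\colon\Lambda\otimes P\rightarrow P$ is a split epimorphism of complexes of $\Lambda$-modules. So $t_P$ is null-homotopic by Proposition~\ref{prop:cone}. Moreover, $\Om P$, which $j$ identifies with $\Sigma\,{\rm Ker}\,\mu$, is again a complex of projective modules with zero differential. By induction, all the maps in (\ref{equ:seq}) for $X=P$ are null-homotopic. For $M$ finitely generated, $\Hom_\Lambda(M,-)$ commutes with direct limits. Hence $\Hom_\Lambda(M,\SY(\Lambda,P))$ is acyclic, and the fact above applies.

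(2) The inclusion (\ref{equ:inc}) is a quasi-isomorphism between complexes of injective modules, since both sides resolve $P$. So its cone $Q$ lies in $\Kac$. By Lemma~\ref{lem:sumprod}, we have $\Hom_\K(Q,J)\simeq\Hom_\K(\bi(P),J)$ naturally in $J\in\Kac$, whence $Q\simeq\mathbb{S}(P)$. As $\Hom_\Lambda(M,-)$ commutes with sums and products, $H^m\Hom_\Lambda(M,-)$ sends (\ref{equ:inc}) to the inclusion of the displayed sum into the displayed product. This is injective for all $m$, so the long exact sequence gives the formula.
\end{proof}

\begin{thm}\label{thm:criterion}
Put $F=\bigoplus_{n\geq0}\Sigma^n\Lambda$. The following conditions are equivalent.
\begin{enumerate}
\item The morphism $c_X$ is invertible for every complex $X$.
\item The complexes $\mathbb{S}(F)$ and $\SY(\Lambda,F)$ are homotopy equivalent.
\item Every finitely generated module $M$ satisfies $\Ext_\Lambda^n(M,\Lambda)=0$ for $n\gg0$.
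\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\mathbb{S}(F)$ is contractible by Lemma~\ref{lem:values}(1). Taking $m=0$ in Lemma~\ref{lem:values}(2), we see that the sum and the product of the groups $\Ext^n_\Lambda(M,\Lambda)$, $n\geq0$, coincide. This is (3).

Assume (3), and let $M$ be finitely generated. Choose $r$ with $\Ext^k_\Lambda(M,\Lambda)=0$ for $k>r$. Since $M$ has a resolution by finitely generated projective modules, $\Ext^k_\Lambda(M,-)$ commutes with direct sums, and so vanishes on all projective modules for $k>r$. Thus for any $P$ and $m$, the product in Lemma~\ref{lem:values}(2) has only finitely many nonzero factors, and $\Hom_\Lambda(M,\mathbb{S}(P))$ is acyclic. As $M$ is arbitrary, $\mathbb{S}(P)$ is contractible, that is, (\ref{equ:inc}) is a homotopy equivalence. Now (1) follows from Proposition~\ref{prop:suff}.
\end{proof}

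\begin{rem}
Let $E=k$ be a field and $\Lambda=k[x,y]/(x,y)^2$. The exact sequence $0\rightarrow k^2\rightarrow\Lambda\rightarrow k\rightarrow0$ gives $\dim_k\Ext^n_\Lambda(k,\Lambda)=3\cdot2^{n-1}$ for $n\geq1$. By Lemma~\ref{lem:values}, $\SY(\Lambda,F)$ is contractible while $\mathbb{S}(F)$ is not. So the two functors already differ for this three-dimensional algebra.
\end{rem}

\end{document}
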